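\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rk}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\pf}{\par\noindent{\sl Proof:} }
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\begin{document}

\begin{center}
{\Large Fiedler's invariant and the Alexander polynomial\\[3pt] for a knotted axis}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\rk{Abstract}
A state sum of Fiedler's type is given for every Taylor coefficient at $t=1$ of the Alexander polynomial of an arbitrary link $X\cup T$. This extends Morton's formula for a closed braid $T$ with axis $X$. With twisted coefficients, the first-order terms are shown to determine all Vassiliev invariants of degree 1 of homotopically essential knots $T$ in the complement of a knot $X$ exactly when $X$ is trivial or hyperbolic.

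\rk{AMS Classification numbers} Primary: 57K14, 57K16. Secondary: 57K32.

\rk{Keywords:} small state sum, Fiedler's invariant, Burau matrix, twisted Alexander polynomial, Vassiliev invariant, essential torus.

\section{Introduction}

Fiedler's small state sum \cite{Fiedler} is an invariant of a knot in a line bundle over a surface, with one term for each crossing of a diagram. When the knot is a closed $n$-braid $T$, the term at a crossing $r$ records its sign $\eps_r$ and the number $m(r)$ of turns made around the axis $X$ by the ascending string after $r$ is smoothed. Morton \cite{Morton} found this invariant inside the Alexander polynomial of $X\cup T$, by proving that the Burau matrix $B(t)$ satisfies
\begin{equation}\label{morton}
\det(I-xB(e^h))=1-x^n+h\sum_r\eps_r\,(x^{m(r)}-x^n)+O(h^2).
\end{equation}
He suggested that there should be a coloured version for several components, and that for a general 2-component link the term in $h$ should give a degree 1 invariant of $T$ in the complement of $X$. He left open whether it has a state sum when $X$ is knotted.

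For knotted $X$ the term in $h$ has been described by other means for small linking numbers. Jin \cite{Jin} related it to Kojima's function when the linking number is 0, and Melikhov \cite{Melikhov} gave a formula in terms of Seifert surfaces when it is 1. Mellor \cite{Mellor} has an analogue of (\ref{morton}) for virtual knots, and Chmutov, Khoury and Rossi \cite{CKR} have sums over ascending states for the one-variable Conway polynomial.

My first aim is to remove all the hypotheses from (\ref{morton}). Theorem 1 is a state sum for arbitrary links $X$ and $T$, in which the terms of order $\nu$ in $h$ involve at most $2\nu$ crossings at a time. Theorem 2 gives the first-order term as Fiedler's sum together with a sum over pairs of crossings between $X$ and $T$. This settles the three points raised by Morton. The method is the cycle expansion of a determinant, familiar from random walks on knot diagrams \cite{LinWang}.

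Formula (\ref{morton}) can also be read in the other direction, as recovering the degree 1 invariants of $T$ from an Alexander polynomial. My main aim is to decide how far this survives when the axis is knotted. The degree 1 invariants then involve the whole group of $X$ \cite{Kalfagianni,KL1,Vassiliev}, so twisted Alexander polynomials are needed, and $e^h$ is replaced by a matrix $1+hN$. Theorem 3 shows that, for knots $T$ which are not null-homotopic, the terms in $h$ determine every invariant of degree 1 if $X$ is trivial or hyperbolic, and that this fails for every other knot $X$. The positive part rests on the rigidity and separability theorems of \cite{MFP,HWZ}. The failure is caused by essential tori. Such tori appear in \cite{KL2,Schneiderman} as an obstruction to the existence of degree 1 invariants, whereas here the invariants exist and the polynomials miss them.

\section{Alexander matrices}

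Take a connected diagram of an oriented link $L=X\cup T$ in $S^3$, where $X$ and $T$ are non-empty sublinks, and let $G$ be the group of $L$. The crossings cut the diagram into {\sl edges}. At a crossing $r$ of sign $\eps_r$, write $o_r,o'_r$ for the incoming and outgoing edges of the overcrossing string, and $u_r,u'_r$ for those of the undercrossing string. The Wirtinger presentation of $G$ has a meridian $g_e$ for each edge $e$. Dropping the suffix $r$, its relations are
\[
g_o=g_{o'},\qquad g_u=g_{o'}^{\eps}\,g_{u'}\,g_{o'}^{-\eps},
\]
and any one of them follows from the others. Index each relation by the edge on its left. The matrix of Fox derivatives is then $I-Q$, where the non-zero entries of $Q$ are
\begin{equation}\label{fox}
Q_{oo'}=1,\qquad Q_{uu'}=g_o^{\eps},\qquad
Q_{uo'}=\begin{cases}1-g_u&\text{if }\eps=1,\\ -(1-g_u)g_o^{-1}&\text{if }\eps=-1.\end{cases}
\end{equation}
Choose a {\sl base edge} $*$ on $X$, and let $J$ be $I-Q$ with the row and column of $*$ deleted.

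Now send the meridians of the components of $X$ to variables $x_i$ and those of $T$ to variables $t_j$. Write $P(x,t)$ for the image of $\det J$. Up to a unit this is $(1-x_*)\Delta_L(x,t)$, where $x_*$ is the variable of the base edge and $\Delta_L$ is the Alexander polynomial. Conjugation by the diagonal matrix with entries $1-g_e$ leaves $P$ unchanged and replaces (\ref{fox}) by
\begin{equation}\label{burau}
Q_{oo'}=1,\qquad Q_{uu'}=c^{\eps},\qquad Q_{uo'}=1-c^{\eps},
\end{equation}
where $c=c_r$ is the variable of the overcrossing string. These are the entries of the Burau matrix of a single crossing.

\section{The state sum}

Regard the three entries in (\ref{burau}) as the weights of three kinds of {\sl step} from one edge to another. Call the step from $u_r$ to $o'_r$ an {\sl ascent}. It follows Fiedler's ascending string in the smoothing of $r$.

A {\sl closed string} is a cycle of steps through distinct edges of $T$. An {\sl open string} ascends from an edge of $X$ on to $T$, runs through distinct edges of $T$, and ends by ascending to an edge of $X$. Either kind may ascend at crossings of $T$ with $T$ on the way. The weight of a string is the product of the weights of its steps, multiplied by $-1$ if the string is closed. A {\sl pin} is a crossing $r$ at which $T$ passes over $X$. It is regarded as running from $u_r$ to $u'_r$, with weight $c_r^{\eps_r}-1$.

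A {\sl state} $S$ is a set of strings and pins in which no edge of $T$ is used twice. Write $\langle S\rangle$ for the product of their weights, and $|S|$ for the number of pins plus the number of ascents on to $T$.

Let $A$ be the submatrix of $I-Q$ on the edges of $X$ other than $*$, with every $t_j$ set equal to 1. This is an Alexander matrix for $X$ alone, in which the crossings with $T$ merely subdivide the edges. Put $\Delta=\det A$, so that $\Delta$ is the Alexander polynomial of $X$ when $X$ is a knot. If the open strings and pins of $S$ run from $e_i$ to $f_i$, for $1\le i\le q$, define $A[S]$ to be the coefficient of $y_1\cdots y_q$ in
\[
\det\Big(A-\sum_i y_iE_{e_if_i}\Big).
\]
Here $E_{ef}$ is a matrix unit, taken to be zero if $e$ or $f$ is the base edge. Thus $A[S]$ is zero or, up to sign, a minor of $A$.

\begin{theorem}
For any link $X\cup T$,
\[
P(x,t)=\sum_S\langle S\rangle\,A[S].
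\]
When $t_j=e^{h_j}$, the terms of total degree $\nu$ in the $h_j$ come only from states with $|S|\le\nu$. Such a state is determined by its pins and ascents, at most $2\nu$ in number, and by the list of components of $T$ which it contains whole.
\end{theorem}

\pf Form a directed graph whose vertices are the edges other than $*$ and whose arrows are the steps between them. At each crossing of $T$ over $X$, split the arrow from $u_r$ to $u'_r$ into a plain arrow of weight 1 and a pin. Call an arrow {\sl inner} if it joins two edges of $X$ and is not a pin. The inner arrows have weight matrix $I-A$.

The determinant $P$ is the sum, over all collections of disjoint cycles in the graph, of the product of the weights of their arrows, with a factor $-1$ for each cycle. Deleting the inner arrows from such a collection leaves a state $S$. Fix $S$, and contract each of its open strings and pins to a single arrow from $e_i$ to $f_i$. The collections which give $S$ then correspond to the collections of disjoint cycles on the edges of $X$ which use each of these $q$ arrows and otherwise use inner arrows. The same cycle expansion, applied to $\det(A-\sum y_iE_{e_if_i})$, shows that their total contribution is $\langle S\rangle A[S]$.

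Each pin and each ascent on to $T$ has weight divisible by some $t_j-1$, so $\langle S\rangle$ vanishes to order $|S|$. There is one ascent on to $X$ for each open string, and hence there are at most $|S|$ of them. Finally, the strings which contain ascents are found by following $T$ from each ascent to the next, and a string with no ascent is a component of $T$. \qed

Suppose now that $T$ is a knot, and write $P(x,e^h)=a_0+a_1h+O(h^2)$. Linking numbers with the components of $X$ are used as multi-indices. Let $n$ be the linking number of $T$ with $X$, and for a self-crossing $r$ of $T$ let $m(r)$ be that of the ascending string at $r$. Write $T/X$ for the set of crossings of $T$ over $X$, and similarly $X/T$ and $T/T$. For $r\in T/X$ and $s\in X/T$, let $m(r,s)$ count with sign the crossings at which $T$ passes under $X$ strictly between $r$ and $s$, following $T$ from $r$. Let $C(e,f)$ be the entries of the adjugate of $A$, with $C(e,f)=0$ if $e$ or $f$ is the base edge.

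\begin{theorem}
If $T$ is a knot then $a_0=(1-x^n)\Delta$ and
\begin{align*}
a_1={}&\Delta\sum_{r\in T/T}\eps_r\,(x^{m(r)}-x^n)\\
&+\sum_{r\in T/X}\ \sum_{s\in X/T}\eps_r\,x^{m(r,s)}(1-c_s^{\eps_s})\big(C(o'_s,u_r)-C(u'_r,u_r)\big).
\end{align*}
If $T$ has components $T_j$, with linking numbers $n_j$ with $X$, then the coefficient of $h_j$ in $P$ is
\[
\Pi_j\,a_1^{(j)}-\Delta\sum_{i\ne j}\lk(T_i,T_j)\,x^{n_i}\,\Pi_i ,
\]
where $\Pi_j=\prod_{i\neq j}(1-x^{n_i})$ and $a_1^{(j)}$ is the expression above with $T_j$ in place of $T$.
\end{theorem}

\pf Let $T$ be a knot, with writhe $w$. The states with $|S|=0$ are the empty state and $T$ itself, and together they contribute $(1-x^ne^{wh})\Delta$. There are three kinds of state with $|S|=1$, whose contributions to the coefficient of $h$ are as follows.
\begin{itemize}
\item The ascending string at $r\in T/T$ gives $\eps_rx^{m(r)}\Delta$.
\item The open string from $r$ to $s$ gives $\eps_rx^{m(r,s)}(1-c_s^{\eps_s})\,C(o'_s,u_r)$.
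\item The pin at $r$, with or without the closed string $T$, gives in total $-\eps_r(1-x^n)\,C(u'_r,u_r)$.
\end{itemize}
For each $r$ the sum $\sum_sx^{m(r,s)}(1-c_s^{\eps_s})$ telescopes to $1-x^n$, and the formula follows.

When $T$ is a link, a state with $|S|=1$ which contributes to $h_j$ is one of the above for $T_j$, together with any set of the other components. This accounts for the factor $\Pi_j$. The states with $|S|=0$ contribute $\Delta\prod_i(1-x^{n_i}\prod_jt_j^{\ell_{ij}})$, where $\ell_{ij}=\lk(T_i,T_j)$ for $i\ne j$ and $\ell_{jj}$ is the writhe of $T_j$. These supply the remaining terms. \qed

If $X$ is unknotted we can draw it without self-crossings so that, starting from $*$, all its undercrossings come before all its overcrossings. Then $A$ is upper unitriangular, and every open string or pin which avoids $*$ runs forwards along $X$. Hence $A[S]=0$ unless $S$ consists of closed strings, and the double sum vanishes. For a closed braid we have $P=\det(I-xB(t))$, and Theorem 2 reduces to (\ref{morton}) and its coloured version.

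The double sum cannot be dropped for knotted $X$. Let $X$ be the trefoil, as a closed 2-braid, and let $T$ be its axis. Then $\Delta_L=1+tx^3$, so modulo $a_0$ the coefficient $a_1$ is a unit multiple of $1-x$. This is not divisible by $\Delta=1-x+x^2$.

The double sum is unaltered when a self-crossing of $T$ is switched. So $a_1$ changes by $\pm\Delta\,(x^{m(r)}+x^{n-m(r)}-2x^n)$, and $a_1$ modulo $a_0$ has degree 1, as Morton expected. This last fact also follows from the Conway skein relation; compare \cite{Melikhov}.

\section{Invariants of degree 1}

From now on $X$ and $T$ are knots. Write $M$ for the exterior of $X$, $\pi$ for its group and $\mu_X$ for a meridian. Fix an element $k\ne1$ of $\pi$, with centraliser $Z$, and consider the oriented knots $T\subset M$ which are freely homotopic to $k$. An invariant of these knots, with values in an abelian group, has {\sl degree 1} if its jump under one crossing change is unaffected by a second.

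Let $\Omega$ be the set of orbits $[\alpha]$ of $Z$ acting on $\pi$ by conjugation. Multiplication by $k$ acts on $\Omega$, and so does the involution $\iota[\alpha]=[k\alpha^{-1}]$. The two lobes of a singular knot with one double point can be based so that they represent elements $\beta,\alpha$ with $\beta\alpha=k$. The unordered pair $\{[\alpha],[\beta]\}$ is then a well-defined orbit of $\iota$. Put
\[
D(\alpha)=[\alpha]+[k\alpha^{-1}]-[1]-[k]\in\Z\Omega .
\]
For a generic homotopy $H$ from $T$ to $T'$, let $\xi(H)$ be the sum of $\pm D(\alpha)$ over its crossing changes, with sign $+$ for a change from negative to positive. Note that $\iota\xi(H)=\xi(H)$, and that any term $\pm D(\alpha)$ can be realised by a finger move. When $X$ is trivial, $\xi(H)$ records the change in Fiedler's sum.

I use two standard facts; see \cite{Kalfagianni,KL1,Vassiliev}.
\begin{itemize}
\item[(V1)] If $\xi(H)=0$ then all invariants of degree 1 agree on $T$ and $T'$.
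\item[(V2)] If $Z$ is generated by the tracks of a base point under isotopies from $T$ to itself, then $\xi(H)$ depends only on $T'$, and is an invariant of $T'$ of degree 1.
\end{itemize}
For (V1), the jump of such an invariant depends only on the orbit of $\iota$ and is zero for $\{[1],[k]\}$, while the elements $D(\alpha)$ for the other orbits are independent. For (V2), general position shows that $\xi(H)$ depends only on the homotopy class of $H$ as a path in the free loop space of $M$. The relevant component of this space has fundamental group $Z$, since $M$ is aspherical.

We now twist the Alexander polynomial. Call a representation $\rho:\pi\to GL_d(\C)$ {\sl admissible} if $1-\rho(k)$ and $1-\rho(\mu_X)$ are invertible and $H^*(M;\rho)=0$. Let $E$ be the exterior of $X\cup T$, with group $G$, and regard $\rho$ as a representation of $G$. A {\sl deformation} of $\rho$ is a representation
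\[
\tilde\rho(g)=(1+h\phi(g))\rho(g)
\]
of $G$ over $\C[h]/(h^2)$. Equivalently, $\phi$ is a cocycle with values in the $d\times d$ matrices, on which $G$ acts by conjugation. Base the meridian $\mu$ and the preferred longitude $\lambda$ of $T$ so that $\lambda$ maps to $k$, and put $N=\phi(\mu)$. Then $\tilde\rho(\mu)=1+hN$, and $N$ commutes with $\rho(k)$.

By (\ref{fox}) the matrix $\rho(J)$ is block triangular. Its block on $T$ has determinant $\det(1-\rho(k))$. Its block on $X$ is a twisted Alexander matrix of $X$, and is invertible when $\rho$ is admissible. We can then define
\[
\Phi=\frac{d}{dh}\Big|_{h=0}\log\frac{\det\tilde\rho(J)}{\det(1-\tilde\rho(g_*))\,\det(1-\tilde\rho(\lambda))}.
\]
Without the last factor the fraction is Wada's twisted Alexander invariant, which is the Reidemeister torsion of $E$ \cite{Wada,Kitano}. It is well defined up to factors $\pm\det\tilde\rho(g)$. So $\Phi$ is an invariant of $T$ and the cohomology class of $\phi$, modulo the additive group $\tr\phi(G)$. For $d=1$, $\rho(\mu_X)=x$ and $\phi=\lk(\,\cdot\,,T)$ we get $\Phi=a_1/a_0$ modulo $\Z$.

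To compare different knots $T$ we specify $\phi$ by its boundary values. Call a subspace $\g$ of matrices {\sl rigid} if it is invariant under conjugation by $\rho(\pi)$ and the restriction $H^1(M;\g)\to H^1(\partial M;\g)$ is injective. Choose an admissible $\rho$, a rigid $\g$, a matrix $N\in\g$ commuting with $\rho(Z)$, and a class in $H^1(\partial M;\g)$. At most one class $[\phi]\in H^1(E;\g)$ has $\phi(\mu)=N$ and the given restriction to $\partial M$, because the difference of two such classes comes from $M$. The condition on $N$ makes this independent of the basing of $T$. When the class exists I call its invariant $\Phi$ a {\sl first-order term} of $T$.

The next lemma shows that existence depends only on $k$, and that every first-order term has degree 1. Inside traces I write group elements for their images under $\rho$.

\begin{lemma}
Let $H$ be a generic homotopy from $T$ to $T'$, and let $\rho$ be admissible. A cocycle $\phi$ for $T$, with values in an invariant subspace $\g$ and with $N$ commuting with $\rho(Z)$, determines a cocycle for $T'$ with values in $\g$, the same $N$ and the same restriction to $\partial M$. Modulo $\tr\phi(G)$,
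\[
\Phi(T')-\Phi(T)=\tr\big(N(1-k)^{-1}\xi(H)\big).
\]
\end{lemma}

\pf It is enough to treat two diagrams which differ at one self-crossing of $T$. Let the strings there be $e\to e'$ and $f\to f'$, with the first passing under in the positive diagram. Write $\tilde\rho(g_a)=1+hN_a$ for each edge $a$ of $T$. These matrices commute, so in both diagrams the relations at the crossing just say that $N_e=N_{e'}$ and $N_f=N_{f'}$. The same matrices on the edges therefore define deformations for both links, and these agree on $\partial M$.

Let $\beta\in\pi$ be the product of the elements $g_o^\eps$ at the undercrossings met along $T$ from $e'$ to $f$, and let $\alpha$ be the product from $f'$ to $e$. After conjugation we may suppose that $k=\beta\alpha$ and $N=N_e$. Put $k'=\alpha\beta$. Then $N=\beta N_f\beta^{-1}$ and $k=\beta k'\beta^{-1}$.

By (\ref{fox}), the matrix $\tilde\rho(Q)$ for the positive diagram, less that for the negative one, has entries
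\[
hN_f,\quad -hN_e,\quad hN_e,\quad -hN_f\qquad\text{in positions}\qquad ee',\quad ef',\quad ff',\quad fe'.
\]
The block of $\rho(J)^{-1}$ on $T$ is the inverse of the corresponding block of $\rho(J)$, which is cyclic. Its entries in the transposed positions $e'e$, $f'e$, $f'f$, $e'f$ are
\[
k(1-k)^{-1},\quad \alpha(1-k)^{-1},\quad k'(1-k')^{-1},\quad \beta(1-k')^{-1}.
\]
So the jump in the logarithmic derivative of $\det\tilde\rho(J)$ is
\begin{equation}\label{jump}
\tr\big(N(1-k)^{-1}(\alpha+\beta)\big)-\tr\big(N_fk(1-k)^{-1}\big)-\tr\big(N_ek'(1-k')^{-1}\big).
\end{equation}

The blackboard longitude $\ell$, based at $e$, has the form $g_f\tilde\beta\tilde\alpha$ in the positive diagram and $\tilde\beta g_e^{-1}\tilde\alpha$ in the negative one, for the same words $\tilde\alpha,\tilde\beta$. Its images differ by $h(N_fk+\beta N_e\alpha)$. The jump in the logarithmic derivative of $\det(1-\tilde\rho(\ell))$ is therefore given by the last two terms of (\ref{jump}), and these cancel in $\Phi$. Finally $\lambda=\ell\mu^{-w}$, where the writhe $w$ jumps by 2, and this adds $-2\tr(Nk(1-k)^{-1})$ to the jump in $\Phi$. The total is
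\[
\tr\big(N(1-k)^{-1}(\alpha+\beta-2k)\big)=\tr\big(N(1-k)^{-1}D(\alpha)\big)+\tr N,
\]
and $\tr N$ lies in $\tr\phi(G)$. \qed

\section{Determination from twisted Alexander polynomials}

\begin{theorem}
Let $X$ be a knot in $S^3$.
\begin{itemize}
\item[(a)] Suppose that $X$ is trivial or hyperbolic, and let $k\neq1$. Two knots in the class of $k$ have the same first-order terms if and only if all invariants of degree 1 agree on them.
\item[(b)] For any other $X$ there is an element $k\ne1$ with the following property. For every knot $T$ in the class of $k$ there is a knot $T'$ in that class which has the same first-order terms as $T$, but is distinguished from $T$ by an integer-valued invariant of degree 1.
\end{itemize}
\end{theorem}

Two lemmas are needed for the hyperbolic case. Recall that the centraliser of any non-trivial element of $\pi$ is then abelian. It is a peripheral subgroup, or else the infinite cyclic stabiliser of a geodesic.

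\begin{lemma}
Let $X$ be hyperbolic. Any finite set of distinct classes in $\Omega$ gives distinct orbits of the image $\bar Z$ of $Z$ in some finite quotient $\bar\pi$ of $\pi$.
\end{lemma}

\pf I follow an argument of Minasyan \cite{Minasyan}. Hamilton, Wilton and Zalesskii \cite{HWZ} prove that conjugacy classes in the group of a compact orientable 3-manifold are closed in the profinite topology. They also prove that a product of two abelian subgroups is closed when the manifold is hyperbolic of finite volume.

We must show that each $[a]$ is closed. This is clear for $a=1$. Otherwise let $a'\notin[a]$. Since the conjugacy class of $a$ is closed, we may assume that $a'=gag^{-1}$. Then $g\notin ZZ_a$, where $Z_a$ is the centraliser of $a$. Choose a normal subgroup $K$ of finite index with $g\notin ZKZ_a$. The set of conjugates of $a$ by $ZK$ contains $[a]$ but not $a'$. It is a finite union of sets $\{yby^{-1}:y\in K\}$. Each of these is a conjugacy class in the group $K\langle b\rangle$ of a finite cover of $M$, and so is closed. \qed

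Given a finite quotient $\bar\pi$, let $\sigma$ be its regular representation, and let $\zeta$ be a root of unity of prime order greater than $2|\bar\pi|$. For a representation $\tau:\pi\to SL_2(\C)$ put
\[
\theta(g)=\zeta^{\lk(g,X)}\Sym^3\tau(g),\qquad \rho=\sigma\otimes\theta,\qquad \g=\End(\sigma)\otimes\mathfrak{sl}_4 .
\]

\begin{lemma}
Let $X$ be hyperbolic, and let $F$ be a finite subset of $\pi\setminus Z$. We can choose $\tau$ so that
\begin{itemize}
\item[(i)] $\tau(Z)$ is diagonal, and no element of $Z$ other than $1$ has an eigenvalue of modulus 1;
\item[(ii)] all four entries of $\tau(a)$ are non-zero for $a\in F$;
\item[(iii)] $\rho$ is admissible and $\g$ is rigid.
\end{itemize}
Every $N\in\g$ which commutes with $\rho(k)$ is then $\phi(\mu)$ for some cocycle $\phi$ with values in $\g$.
\end{lemma}

\pf Let $\tau_0$ be a lift of the holonomy representation. Menal-Ferrer and Porti \cite{MFP} prove that, for a complete hyperbolic 3-manifold of finite volume and $j\ge1$, the group $H^1$ with coefficients in $\Sym^j\tau_0$ injects into that of the boundary. By passing to a finite cover, the same holds on $M$ for $W\otimes\Sym^j\tau_0$ whenever $W$ has finite image.

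Take $\tau=\tau_0$ first. Since $\mathfrak{sl}_4=\Sym^2\oplus\Sym^4\oplus\Sym^6$, the space $\g$ is rigid. The choice of $\zeta$ ensures that $\rho(\mu_X)$ has no eigenvalue 1, so $H^*(\partial M;\rho)=0$. Hence $H^0(M;\rho)$ and $H^1(M;\rho)$ vanish, and so does $H^2(M;\rho)$ since $\chi(M)=0$. Observe also that (i) makes $1-\rho(k)$ invertible.

If $k$ is not peripheral we keep $\tau=\tau_0$, conjugated so that the axis of $k$ has ends $0$ and $\infty$. Then (i) holds. So does (ii), because in a discrete torsion-free group an element outside $Z$ cannot take an end of this axis to an end of it.

If $k$ is peripheral we use Thurston's holomorphic family $\tau_s$ through $\tau_0$ \cite{NZ}. Here the meridian and longitude in $Z$ have eigenvalues $\pm e^{s}$ and $\pm e^{v(s)}$ on a common eigenvector, with $v(0)=0$ and $v'(0)$ not real. For integers $(p,q)\neq(0,0)$ the real part of $ps+qv(s)$ vanishes on a nowhere dense set. So (i) holds, after conjugation, for some arbitrarily small $s$. As $s\to0$ both fixed points of $\tau_s(Z)$ tend to the fixed point of $\tau_0(Z)$, which is moved by every $a\in F$. This gives (ii) for small $s$. The invertibility of $1-\rho(\mu_X)$ and the vanishing of $H^*(M;\rho)$ are open conditions.

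To check rigidity, write $\g_s$ for $\g$ with the action given by $\tau_s$. It is self-dual under the trace form, so by Poincar\'e duality the image of $H^1(M;\g_s)$ in $H^1(\partial M;\g_s)$ has dimension $\frac12\dim H^1(\partial M;\g_s)=\dim\g_s^Z$. At $s=0$ the elements of $Z$ act with finite order on $\End(\sigma)$ and unipotently on $\mathfrak{sl}_4$, so $\dim\g_0^Z=3\dim\End(\sigma)^Z$. For our $s$, the space $\g_s^Z$ contains the tensor product of $\End(\sigma)^Z$ with the diagonal matrices in $\mathfrak{sl}_4$. Semicontinuity now gives
\[
\dim H^1(M;\g_s)\le\dim H^1(M;\g_0)=\dim\g_0^Z\le\dim\g_s^Z ,
\]
and so $\g_s$ is rigid.

For the last claim use the exact sequence
\[
H^1(E;\g)\to H^2(M,E;\g)\to H^2(M;\g).
\]
The middle group is the space of elements of $\g$ commuting with $\rho(k)$, and the first map is evaluation on $\mu$. The second map factors through $H^2(M,\partial M;\g)\to H^2(M;\g)$. This is dual to $H^1(M,\partial M;\g)\to H^1(M;\g)$, which is zero by rigidity. \qed

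\noindent{\sl Proof of Theorem 3(a):} One direction is Lemma 1. For the other, suppose that $T$ and $T'$ have the same first-order terms, and put $\xi=\xi(H)$ for a homotopy $H$ between them. It is enough to show that $\xi$ is a multiple of $[1]-[k]$. For $\iota$ fixes $\xi$ and exchanges $[1]$ with $[k]$, so then $\xi=0$ and (V1) applies.

If $X$ is trivial then $\Z\Omega=\Z[x^{\pm1}]$ and $k=x^n$. Use the term $a_1/a_0$, at a transcendental value of $x$. Lemma 1 shows that $\xi/(1-x^n)$ is an integer, as required.

Let $X$ be hyperbolic, and write $\xi=\sum n_a[a]$, with one representative $a$ for each class in the support. Choose $\bar\pi$ by Lemma 2 to separate the classes $[a]$ and $[ka]$. Then choose $\tau$ by Lemma 3, with $F$ the set of those $a$ which are not in $Z$. Write $\theta_0(g),\ldots,\theta_3(g)$ for the diagonal entries of $\theta(g)$. They depend only on $[g]$, and $\theta_i(kg)=\theta_i(k)\theta_i(g)$. Put
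\[
\kappa_i=\theta_i(k),\qquad \xi_i=\sum n_a\theta_i(a)[a].
\]

Let $Y\in\C\bar\pi$ be the sum of the inverses of the elements in one orbit of $\bar Z$, and take
\[
N=\sigma\big(Y(1-\kappa_ik)(1-\kappa_jk)\big)\otimes(E_{ii}-E_{jj}).
\]
This lies in $\g$ and commutes with $\rho(Z)$, so Lemma 3 provides a first-order term with this $N$. Here $\tr\phi=0$, and Lemma 1 gives
\[
\tr\sigma\Big(Y\big((1-\kappa_jk)\xi_i-(1-\kappa_ik)\xi_j\big)\Big)=0 .
\]
Now $\tr\sigma(Yg)$ is $|\bar\pi|$ if $g$ maps into the chosen orbit, and is zero otherwise. By varying the orbit we deduce that
\begin{equation}\label{key}
(1-\kappa_jk)\,\xi_i=(1-\kappa_ik)\,\xi_j\quad\text{in }\C\Omega,\text{ for all }i,j.
\end{equation}

Take a class $[a]$ in the support of $\xi$. By (i) and (ii) the numbers $\theta_0(a)$ and $\theta_3(a)$ are non-zero. Since $|\kappa_0|\ne1$, the classes $[k^la]$ for $l\in\Z$ have different values of $\theta_0$, and so are distinct. Write the part of $\xi$ on these classes as $p(k)[a]$, for a non-zero Laurent polynomial $p$. The corresponding part of $\xi_i$ is $\theta_i(a)p(\kappa_ik)[a]$. With $q(y)=p(y)/(1-y)$, equation (\ref{key}) says that
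\[
\theta_i(a)\,q(\kappa_iy)\quad\text{is independent of }i.
\]
Taking $i=0$ and $i=3$, we see that the finite set of zeros and poles of $q$ in $\C\setminus\{0\}$ is invariant under multiplication by $\kappa_0/\kappa_3$. This number does not have modulus 1, so the set is empty and $q$ is a monomial. After replacing $a$ by a suitable $k^la$ we may suppose that $q$ is constant. Then the four numbers $\theta_i(a)$ are equal.

In terms of the entries $a_{ij}$ of $\tau(a)$, this means that
\[
a_{11}^3=a_{11}(a_{11}a_{22}+2a_{12}a_{21})=a_{22}(a_{11}a_{22}+2a_{12}a_{21})=a_{22}^3\ne0 .
\]
Hence $a_{11}=a_{22}$ and $a_{12}a_{21}=0$. Property (ii) is preserved under multiplication by $k$, so $a\in Z$. Then $\tau(a)=\pm1$, and (i) gives $a=1$. Thus $\xi$ is a multiple of $[1]-[k]$. \qed

\noindent{\sl Proof of Theorem 3(b):} By Thurston's theorem, $X$ is a satellite knot or a torus knot. Let $\pi$ act on $\Z\pi$ by conjugation. In each case I shall find an element $k$ and a cocycle $c:\pi\to\Z\pi$ such that
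\begin{itemize}
\item[(1)] $c$ vanishes on a peripheral subgroup, and $c(k)$ is a sum of terms $\pm(\gamma-\gamma^{-1})$ with $\gamma\in\pi$;
\item[(2)] the image $\eta$ of $c(k)$ in $\Z\Omega$ satisfies $(1-k)\eta\neq0$;
\item[(3)] the hypothesis of (V2) holds for every $T$ in the class of $k$.
\end{itemize}
The cocycles are modelled on the twist flows of Goldman \cite{Goldman}.

Suppose that these have been found. Since
\[
D(\gamma)-D(\gamma^{-1})=(1-k)([\gamma]-[\gamma^{-1}]),
\]
there is a homotopy $H$ from $T$ to a knot $T'$ with $\xi(H)=(1-k)\eta$. By (2), (3) and (V2), some coefficient of $\xi$ is an invariant of degree 1 which distinguishes $T'$ from $T$. By Lemma 1, each first-order term changes by $\tr(N\rho(c(k)))$.

Now $\psi=\rho\circ c$ pulls back to a cocycle on $G$ with $\psi(\mu)=0$. The class $\tr(\phi\cup\psi)\in H^2(E;\C)$ evaluates to zero on $\partial E$, since this bounds. It vanishes on $\partial M$ by (1). On the torus around $T$ its value is $\pm\tr(\phi(\mu)\psi(\lambda))=\pm\tr(N\rho(c(k)))$. This trace is therefore zero, and $T'$ has the same first-order terms as $T$.

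\medskip
{\sl Satellite knots.} A torus of the JSJ decomposition of $M$ splits $\pi$ as $U*_\Gamma V$, with $\Gamma\cong\Z^2$ proper in both factors and a peripheral subgroup contained in $V$. I use two consequences of the description of centralisers due to Jaco, Shalen and Johannson; see \cite{Friedl}. An element with non-cyclic centraliser is conjugate into a JSJ piece. Also, a non-trivial element of $\Gamma$ has centraliser $\Gamma$ unless it is a power of the fibre of an adjacent Seifert piece.

Choose $\gamma\in\Gamma$ with centraliser $\Gamma$, and put $\delta=\gamma-\gamma^{-1}$. Define $c(g)=\delta-g\delta g^{-1}$ on $U$ and $c=0$ on $V$. These cocycles agree on $\Gamma$, so they extend to $\pi$. Take $k=uv$ with $u\in U\setminus\Gamma$ and $v\in V\setminus\Gamma$. Then $c(k)=\delta-u\delta u^{-1}$, which gives (1). The element $k$ is cyclically reduced of length 2, so it is neither conjugate into a factor nor a proper power. Hence $Z=\langle k\rangle$. Rotating $T$ along itself gives (3).

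If $k^l\gamma k^{-l}=\gamma^{-1}$ then $k^{2l}\in\Gamma$, so $l=0$ and $\gamma^2=1$, which is false. If $k^l\gamma k^{-l}=u\gamma u^{-1}$ then $u^{-1}k^l\in\Gamma$, contrary to the normal form theorem. So $[\gamma]$ has positive coefficient in $\eta$. The class $[k\gamma]$ does not occur in $\eta$, since $k\gamma$ is cyclically reduced of length 2. It therefore has non-zero coefficient in $(1-k)\eta$, which gives (2).

\medskip
{\sl Torus knots.} Here $M$ has a circle action, whose regular fibre $f$ is central in $\pi$ and has non-zero linking number with $X$. The quotient $\pi/\langle f\rangle$ is the group of a hyperbolic orbifold with geodesic boundary, and acts on its universal cover in the hyperbolic plane. Choose two primitive hyperbolic elements whose axes cross, and lift them to elements $\gamma,k\in\pi$ having positive linking number with $X$. Then $Z=\langle k,f\rangle$. Rotation of $T$ along itself and the circle action give (3).

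Distinct conjugates of $\gamma$ have the same linking number, and hence have distinct images in $\pi/\langle f\rangle$. Their oriented axes form a locally finite family, disjoint from the boundary geodesics. Fix a point $z$ on a boundary geodesic, and define
\[
c(g)=\sum_{\gamma'}i(\gamma',g)\,(\gamma'-\gamma'^{-1}).
\]
Here $\gamma'$ runs over the conjugates of $\gamma$, and $i(\gamma',g)$ is the intersection number of the axis of $\gamma'$ with a path from $z$ to $gz$. This is a cocycle, and it vanishes on the peripheral subgroup which preserves the geodesic through $z$. So (1) holds.

The terms $\gamma'^{-1}$ have negative linking number, so the coefficient of $[\gamma]$ in $\eta$ is $\sum_l i(k^l\gamma k^{-l},k)$. This is the intersection number of the axis of $\gamma$ with a path through all the points $k^lz$, and so equals $\pm1$. Thus $\eta\ne0$. Multiplication by $k$ increases linking numbers, and (2) follows. \qed

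Matrices $N$ other than scalars are really needed in Theorem 3(a). Let $X$ be hyperbolic, and let $k$ be non-peripheral, not a proper power, and of non-zero linking number. Take two meridians $\gamma,\gamma'$ with $[\gamma]\neq[\gamma']$, and put $\eta=[\gamma]-[\gamma^{-1}]-[\gamma']+[\gamma'^{-1}]$. As in the proof of (b), the non-zero element $(1-k)\eta$ is realised by a pair of knots which are distinguished in degree 1. Yet $\tr(N\rho(\eta))=0$ whenever $N$ is scalar.

Null-homotopic knots are covered by Theorems 1 and 2 but not by Theorem 3. For them $\rho(J)$ has corank at least $d$, so $\Phi$ is undefined and $\det\tilde\rho(J)$ vanishes modulo $h^2$ once $d\geq2$. For torus and satellite knots I have not determined exactly which elements $\xi$ escape the first-order terms. It is natural to ask whether they all come from essential tori, as those above do.

\end{document}
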